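\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\Bbbk}

\title{Products of Differences in Finite Fields of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\subseteq\F_q$. When $q=p$ is prime, the equation
\[
(a_1-a_2)(a_3-a_4)=(a_5-a_6)(a_7-a_8)
\]
has $|A|^8/p+O\big(|A|^6\log(2\min\{|A|,p/|A|\})\big)$ solutions in $A$, and the error term is best possible. So $(A\pm A)(A\pm A)$ is almost all of $\F_p$ once $|A|/\sqrt{p\log p}$ is large. For every prime power $q$, the equation has $O(|A|^8/q)$ solutions when $|A|\ge q^{5/8}$, and this exponent is best possible. Moreover, $|(A-A)(A-A)|>q/2$ when $|A|\ge C_0q^{5/8}$, for an absolute constant $C_0$.
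\end{abstract}

\section{Introduction}

Throughout, $q$ is a power of a prime $p$, and the constants in the $O$ and $\Omega$ notation are absolute. How large must $A\subseteq\F_q$ be for
\[
(A-A)(A-A)=\{(a_1-a_2)(a_3-a_4):a_i\in A\}
\]
to fill a positive proportion of the field? The usual approach is to take sets $A,B,C,D$ of size $N$ and bound the number $Q$ of solutions to
\begin{equation}\label{eq}
(a-b)(c-d)=(a'-b')(c'-d')\quad\text{with } a,a'\in A,\ \dots,\ d,d'\in D.
\end{equation}
The following results are known.
\begin{enumerate}
\item[(1)] $|(A-A)(A-A)|=\Omega(q)$ when $|A|=\Omega(q^{2/3})$ (Bennett, Hart, Iosevich, Pakianathan, and Rudnev \cite{BHIPR}).
\item[(2)] $Q=N^8/p+O(p^{2/3}N^{16/3})$ when $q=p$, $N=\Omega(p^{3/7})$, and $B,C,D$ are translates of dilates of $A$. Hence $|(A\pm A)(A\pm A)|>p/2$ when $|A|=\Omega(p^{5/8})$ (Petridis \cite{P}).
\item[(3)] $|(A-A)(A-A)|>p/2$ when $q=p$ and $|A|=\Omega(p^{3/5})$ (Murphy, Petridis, Roche-Newton, Rudnev, and Shkredov \cite{MPRRS}).
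\item[(4)] $|(A-A)(A-A)|>q/2$ when $|A|=\Omega(q^{2/3-1/1689})$ (Zhi \cite{Z}, improving the saving $1/13542$ of Murphy and Petridis \cite{MP}).
\end{enumerate}

Our first theorem determines the error term in (2), for arbitrary sets and in the whole range.

\begin{theorem}\label{prime}
Let $p$ be a prime and let $A,B,C,D\subseteq\F_p$ have size $N\ge1$. Then
\[
Q=\frac{N^8}{p}+O\big(N^6\log(2\min\{N,p/N\})\big).
\]
Hence $(A-B)(C-D)$ omits $O(p^2N^{-2}\log p)$ elements of $\F_p$. Intervals attain the error term whenever $\min\{N,p/N\}$ exceeds an absolute constant.
\end{theorem}

Theorem~\ref{prime} is a short deduction from the Szemer\'edi--Trotter theorem in $\F_p^2$, proved recently by Lewko \cite{L} and independently by Miao and Xie \cite{MX}. The threshold $\sqrt{p\log p}$ is what their bound gives when it is fed into the collinear triples argument of \cite{MPRRS}. Related applications to collinear triples and to distances appear in \cite{PLX,PSTX}.

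Lewko's bound holds in every field, but it contains a term that depends on the characteristic and is too large to help here when $q\neq p$. Most of this paper is devoted to removing the hypothesis that $q$ is prime. By a \emph{plane} in $\F_{s^3}$ we mean a translate of a two-dimensional $\F_s$-subspace.

\begin{theorem}\label{general}
Let $q$ be any prime power and let $A,B,C,D\subseteq\F_q$ have size $N\ge q^{5/8}$.
\begin{enumerate}
\item[(i)] $Q=O(N^8/q)$, and hence $|(A-B)(C-D)|=\Omega(q)$.
\item[(ii)] Suppose that $q$ is not a cube, or that none of the four sets has more than $2q^{7/12}$ elements in a plane. Then
\[
Q=\frac{N^8}{q}+O(q^{1/4}N^6),
\]
and hence $(A-B)(C-D)$ omits $O(q^{9/4}N^{-2})$ elements of $\F_q$.
\item[(iii)] There is an absolute constant $C_0$ such that $|(A-A)(A-A)|>q/2$ if $N\ge C_0q^{5/8}$.
\end{enumerate}
\end{theorem}

Part (iii) lowers the exponent in (4) from $0.666\ldots$ to $0.625$. The exponent $5/8$ in (i) cannot be lowered when $q$ is a square, and the hypothesis in (ii) cannot be dropped.

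Thus the threshold for $Q=O(N^8/q)$ is now known up to a constant, both over prime fields and over all finite fields. We do not determine the threshold for $|(A-A)(A-A)|=\Omega(q)$. Over prime fields it lies between $p^{1/2}(\log p)^{0.043}$ and $p^{1/2}(\log p)^{1/2}$. Over all finite fields its exponent lies between $1/2$ and $5/8$.

Theorem~\ref{general} rests on a new incidence bound, in which the characteristic plays no role. For a subfield $\F_s\subseteq\F_q$, a \emph{subline over $\F_s$} is a set of the form
\begin{equation}\label{subline}
\{\alpha\}\cup\Big\{\alpha+\frac{\gamma}{\theta+\tau}:\tau\in\F_s,\ \tau\ne-\theta\Big\},\qquad \alpha,\gamma,\theta\in\F_q,\quad\gamma\ne0.
\end{equation}
It has at most $s+1$ elements.

\begin{theorem}\label{inc}
Let $L$ be a set of $n\ge q^{5/4}$ non-vertical lines in $\F_q^2$, and let $100n/q^{3/4}\le k\le n^{1/2}$. The points that lie on at least $k$ lines of $L$ can be split into a set of size
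\begin{equation}\label{bound}
O\Big(\frac{n^3}{q^{1/2}k^4}+\frac{q^{1/4}n}{k}\Big)
\end{equation}
and a set $Z$, which is empty unless $q=s^3$ and $k=O(n/s^2)$.

In that case one can assign to each $\ell\in L$ a union $\Sigma_\ell$ of at most two sublines over $\F_s$, so that every $(x,y)\in Z$ lies on at least $k/16$ lines $\ell\in L$ with $x\in\Sigma_\ell$. In particular, $|Z|=O(sn/k)$.
\end{theorem}

The proof starts from Lewko's auxiliary polynomial. The new step is the analysis of its inseparable factors in Section~\ref{insep}. Yu \cite{Y} has used Hasse derivatives to refine the dependence on the characteristic in Lewko's bound, and one such derivative appears in Lemma~\ref{rho}. Reading a subfield off a Frobenius exponent is an idea from the study of directions \cite{BBBSS}. The polynomial $W$ in Section~\ref{insep} is modelled on the flecnode polynomial, as used in \cite{GK}.

Section~\ref{sketch} outlines the argument, Sections~\ref{aux}--\ref{count} prove Theorem~\ref{inc}, and Sections~\ref{reduce}--\ref{concl} deduce the other two theorems and give the examples. We write $t_+=\max\{t,0\}$. All lines are non-vertical.

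\section{Additive energies and rich points}

For a set $L$ of lines in $\F_q^2$, let $i_L(P)$ be the number of lines of $L$ through $P$. Sums over $P$ run over $\F_q^2$. Two lines share at most one point, so $\sum_Pi_L(P)=q|L|$ and $\sum_Pi_L(P)^2\le q|L|+|L|^2$. This gives the familiar variance bound (compare \cite{BKT,V})
\begin{equation}\label{var}
\sum_P\Big(i_L(P)-\frac{|L|}{q}\Big)^2\le q|L|.
\end{equation}

Let $A\subseteq\F_q$ have size $N$, and let $L_A$ consist of the $N^2$ lines $y=ax+b$ with $a,b\in A$. Put $i=i_{L_A}$ and $f=i-N^2/q$, and note that $i\le N$. For $\xi\ne0$, the \emph{additive energy} $E_+(A,\xi A)$ is the number of solutions to $a_1-a_2=\xi(a_3-a_4)$ in $A$. It equals $\sum_yi(\xi,y)^2$, so
\[
V_A(\xi):=E_+(A,\xi A)-\frac{N^4}{q}=\sum_yf(\xi,y)^2 .
\]

\begin{lemma}\label{cube}
For every $Y\subseteq\F_q^2$,
\[
\sum_\xi\Big(\sum_{y:(\xi,y)\in Y}f(\xi,y)^2\Big)^2\le2N^2\sum_{P\in Y}|f(P)|^3 .
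\]
Also, if $k_0\ge N^2/q$, then $\sum_{P:\,i(P)<k_0}|f(P)|^3\le k_0qN^2$.
\end{lemma}

\begin{proof}
The first claim follows from the Cauchy--Schwarz inequality and $\sum_y|f(\xi,y)|\le2N^2$. The second follows from \eqref{var}, because $|f(P)|\le k_0$ when $i(P)<k_0$.
\end{proof}

\section{Sketch of the proofs}\label{sketch}

As in \cite{P}, the difference $Q-N^8/q$ is controlled by $\sum_{\xi\ne0}V_A(\xi)^2$, and so by $N^2\sum_P|f(P)|^3$. Over $\F_p$, the Szemer\'edi--Trotter bound shows that each dyadic range of $i$ between $N^2/p$ and $N$ adds $O(N^4)$ to the last sum. This explains the logarithm in Theorem~\ref{prime}.

Over $\F_q$, the points with $i(P)=O(q^{1/2})$ add $O(q^{3/2}N^2)$. This is $O(N^6/q)$ exactly when $N=\Omega(q^{5/8})$. A point of a subplane over a proper subfield lies on at most $q^{1/2}+1$ of its lines, so one may hope that the remaining points are few.

To prove this we take a polynomial $F(x,y,z)$ of low degree that vanishes on every line when $z$ is set equal to its slope. Lewko's argument handles the factors of $F$ that have a non-zero derivative along lines. Any other factor restricts to each line as a polynomial in $x^\rho$, where $\rho>1$ is a power of $p$. If $\rho\le q^{1/2}$, the factor accounts for few lines. If $\rho>q^{1/2}$, we show that the rich points on a typical line lie in a subline over $\F_\rho\cap\F_q$. Since $q^{1/2}<\rho<q$, this subfield has order $q^{1/3}$ or at most $q^{1/4}$.

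\section{An auxiliary polynomial}\label{aux}

Let $\K$ be the algebraic closure of $\F_q$. A polynomial $F\in\K[x,y,z]$ has \emph{degrees} $(d,h)$ if its total degree in $x,y$ is $d$ and its degree in $z$ is $h$. It \emph{contains} the line $y=ax+b$ if $F(x,ax+b,a)=0$ in $\K[x]$. The first lemma is from \cite{L}.

\begin{lemma}[Lewko]\label{lewko}
Let $L$ be a set of $n$ lines and let $h\ge1$ be an integer.
\begin{enumerate}
\item[(a)] Some non-zero polynomial with degrees at most $(2n/h,h-1)$ contains $L$.
\item[(b)] If $F$ contains $L$, $\deg_zF\le h$, and $P=(x_0,y_0)$, then $t^{(i_L(P)-h)_+}$ divides $F(x_0+t,y_0+zt,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $d=\lfloor2n/h\rfloor$ there are $h\binom{d+2}{2}$ coefficients. They are subject to at most $n(d+1)<h\binom{d+2}{2}$ homogeneous linear conditions.

(b) The coefficient of $t^j$ has degree at most $h+j$ in $z$, and it vanishes at the slopes of the $i_L(P)$ lines through $P$.
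\end{proof}

For the rest of this section and the next, $F$ is irreducible, has degrees $(d,h)$ with $h\ge1$, and contains a set $L$ of $n$ lines. Part (a) of the next lemma is a variant of Lewko's multiplicity estimate.

\begin{lemma}\label{bezout}
\begin{enumerate}
\item[(a)] $\sum_P(i_L(P)-h)_+\le2dn/h$.
\item[(b)] If $H$ has degrees at most $(d,h')$ and $F\nmid H$, then $H$ contains at most $d(h+h')$ lines of $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $d=0$, the lines are parallel and the sum is zero. Otherwise take $F_1$ from Lemma~\ref{lewko}(a). Since $\deg_zF_1<h$, we have $F\nmid F_1$. By Gauss's lemma, $F$ and $F_1$ are coprime in $\K(z)[x,y]$.

Let $P=(x_0,y_0)$. By Lemma~\ref{lewko}(b), the substitution $x=x_0+t$, $y=y_0+zt$ maps the local ring at $P$, modulo $(F,F_1)$, onto $\K(z)[t]/(t^{(i_L(P)-h)_+})$. So the intersection multiplicity of $F$ and $F_1$ at $P$ is at least $(i_L(P)-h)_+$. Now apply B\'ezout's theorem over $\K(z)$.

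(b) The resultant of $F$ and $H$ with respect to $z$ is a non-zero polynomial in $x,y$ of degree at most $d(h+h')$. It lies in the ideal $(F,H)$, so it is divisible by $y-ax-b$ for every line contained in both.
\end{proof}

Let $\rho$ be the largest power of $p$, possibly $1$, such that $F(x,ax+b,a)\in\K[x^\rho,a,b]$, where $a$ and $b$ are now indeterminates. Put $\rho=\infty$ if this polynomial does not involve $x$. When $\rho$ is finite we have $\rho\le d$, and we let $F^*$ be the coefficient of $t^\rho$ in $F(x+t,y+zt,z)$.

\begin{lemma}\label{rho}
If $\rho=\infty$, then $d\le h$. Otherwise $F^*\ne0$ and $n\le d(2h+\rho)$.
\end{lemma}

\begin{proof}
If $\rho=\infty$, then $F=\sum_{j\le d}c_j(z)(y-zx)^j$ with $c_d\ne0$. The coefficient of $x^d$ is $(-z)^dc_d(z)$, so $h\ge d$.

Otherwise write $F(x,ax+b,a)=\Phi(x^\rho,a,b)$. Then $F^*(x,ax+b,a)=\Phi'(x^\rho,a,b)$, where $\Phi'$ is the derivative in the first variable. So $F^*$ contains $L$, and it is non-zero by the maximality of $\rho$. Its degrees are at most $(d-\rho,h+\rho)$, so $F\nmid F^*$ and Lemma~\ref{bezout}(b) applies.
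\end{proof}

\section{Inseparable factors}\label{insep}

Suppose now that $1<\rho<\infty$, and put $e=\lfloor d/\rho\rfloor$. For $H\in\K[u,v,a,b]$ write
\[
\overline H=H(x^\rho,y^\rho,z,y-zx).
\]
In this section, letters used as subscripts on $F$ and $G$ denote partial derivatives.

\begin{lemma}\label{G}
We have $F=\overline G$ for some $G$ of degree at most $e$ in $(u,v)$ and at most $h$ in $(a,b)$. Moreover, $\overline{G_u}$ and $\overline{G_v}$ have degrees at most $(d-\rho,h)$.
\end{lemma}

\begin{proof}
We know that $F\in\K[x^\rho,z,y-zx]$ and that $(y-zx)^\rho=y^\rho-z^\rho x^\rho$. Hence
\[
F=\sum_{0\le j<\rho}c_j(x^\rho,y^\rho,z)(y-zx)^j
\]
for some polynomials $c_j$. The terms of $F$ in which the exponents of $x$ and $y$ are congruent to $j$ and $0$ modulo $\rho$ add up to $(-zx)^jc_j(x^\rho,y^\rho,z)$. So every non-zero $c_j(u,v,a)$ satisfies $j+\deg_ac_j\le h$ and $j+\rho\deg_{u,v}c_j\le d$. Take $G=\sum_jc_j(u,v,a)b^j$.
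\end{proof}

Call a point $P\in\F_q^2$ \emph{heavy} if $i_L(P)>(e+1)h$. Let $\F_s=\F_\rho\cap\F_q$.

\begin{proposition}\label{frob}
For all but at most $4dh$ lines $\ell\in L$, some subline over $\F_s$ contains the $x$-coordinates of all but at most $e$ of the heavy points on $\ell$.
\end{proposition}

\begin{proof}
For a line $\ell$ with equation $y=ax+b$, put $H^\ell(u)=H(u,a^\rho u+b^\rho,a,b)$. Thus $\overline H$ contains $\ell$ if and only if $H^\ell=0$. For $\ell\in L$ we have $G^\ell=0$, and differentiating gives
\begin{equation}\label{tangent}
G_u^\ell=-a^\rho G_v^\ell .
\end{equation}

\emph{Step 1: the exceptional lines.} Call $\ell\in L$ exceptional if $G_v^\ell=0$ or if $G_a^\ell=G_b^\ell=0$.

Since $\overline{G_u}+z^\rho\overline{G_v}=F^*\ne0$, one of $\overline{G_u}$ and $\overline{G_v}$ is non-zero. By Lemma~\ref{G} it is not divisible by $F$, and by \eqref{tangent} it contains every line of the first kind. So there are at most $2dh$ such lines, by Lemma~\ref{bezout}(b).

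Since $p\mid\rho$, we have $F_x=-z\overline{G_b}$, $F_y=\overline{G_b}$, and $F_z=\overline{G_a}-x\overline{G_b}$. An irreducible polynomial is not a $p$th power, so one of $F_y$ and $F_z$ is non-zero. It is not divisible by $F$, and it contains every line of the second kind. So there are at most $2dh$ of these too.

\emph{Step 2: an identity for each heavy point.} Fix a non-exceptional line $\ell\in L$, with slope $a_0$. Discard the at most $e$ points $(x,y)\in\ell$ with $G_v^\ell(x^\rho)=0$. We claim that for each remaining heavy point $P_1=(x_1,y_1)$ on $\ell$ there is $c_1\in\K$ with
\begin{equation}\label{key}
G_a^\ell(u)-x_1G_b^\ell(u)=c_1(u-x_1^\rho)G_v^\ell(u)\quad\text{in }\K[u].
\end{equation}
Define
\begin{align*}
R(a)&=G_u(x_1^\rho,y_1^\rho,a,y_1-ax_1),\qquad S(a)=G_v(x_1^\rho,y_1^\rho,a,y_1-ax_1),\\
W(t,a)&=G\big(x_1^\rho+tS(a),\ y_1^\rho-tR(a),\ a,\ y_1-ax_1\big).
\end{align*}
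The polynomials $R$ and $S$ have degree at most $h$, so $W$ has degree at most $(e+1)h$ in $a$. If $a$ is the slope of a line $\ell'\in L$ through $P_1$, then $R(a)=-a^\rho S(a)$ by \eqref{tangent}. Hence $W(t,a)=G^{\ell'}(x_1^\rho+tS(a))=0$. As $P_1$ is heavy, $W$ is the zero polynomial.

Differentiate $W$ with respect to $a$ at $a_0$, put $u=x_1^\rho+tS(a_0)$, and use \eqref{tangent} again. The result is
\[
G_a^\ell(u)-x_1G_b^\ell(u)=t\big(a_0^\rho S'(a_0)+R'(a_0)\big)G_v^\ell(u).
\]
Since $S(a_0)=G_v^\ell(x_1^\rho)\ne0$, we may substitute $t=(u-x_1^\rho)/S(a_0)$. This proves \eqref{key}.

\emph{Step 3: the subline.} Any two elements of $\F_q$ lie in a subline, so suppose that at least three heavy points remain. Fix two of them, with $x$-coordinates $x_1,x_2$ and constants $c_1,c_2$. These constants are not both zero, since otherwise \eqref{key} would give $G_a^\ell=G_b^\ell=0$.

Let $x$ be the $x$-coordinate of any other remaining heavy point. Its own identity \eqref{key}, evaluated at $u=x^\rho$, gives $G_a^\ell(x^\rho)=xG_b^\ell(x^\rho)$. The identities for $x_1$ and $x_2$ then give
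\[
c_1(x-x_1)^{\rho-1}=\frac{G_b^\ell(x^\rho)}{G_v^\ell(x^\rho)}=c_2(x-x_2)^{\rho-1}.
\]
So $c_1c_2\neq0$, and $w=(x-x_1)/(x-x_2)\in\F_q^*$ satisfies $w^{\rho-1}=c_2/c_1$. The solutions of this equation in $\F_q^*$ form a single coset $w_0\F_s^*$. Therefore $x=x_2+(x_2-x_1)/(w_0\tau-1)$ for some $\tau\in\F_s^*$. These values, together with $x_1$ (which corresponds to $\tau=0$) and $x_2$, lie in a set of the form \eqref{subline}.
\end{proof}

\section{Counting rich points}\label{count}

We now add up the contributions of the irreducible factors.

\begin{lemma}\label{round}
Let $n\ge q^{5/4}$, $|L|\le n$, and $50n/q^{3/4}\le k\le n^{1/2}$. There are a subset $L'\subseteq L$ of size $O(q^{1/2}|L|/k)$ and sets $\Sigma_\ell$, for $\ell\in L$, with the following properties.
\begin{enumerate}
\item[(a)] Each $\Sigma_\ell$ is empty or is a subline over $\F_s$. The latter occurs only if $q=s^3$ and $k=O(n/s^2)$.
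\item[(b)] Apart from a set of size \eqref{bound}, every point $P=(x,y)$ with $i_L(P)\ge k$ either has $i_{L'}(P)\ge k/2$ or lies on at least $k/8$ lines $\ell\in L$ with $x\in\Sigma_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L$ is non-empty. Note that $k\ge50q^{1/2}$. Put $h_0=\lfloor k/12\rfloor$ and $d_0=2|L|/h_0$, so that $d_0\le48n/k<q$. By Lemma~\ref{lewko}(a), a non-zero polynomial with degrees at most $(d_0,h_0)$ contains $L$.

Let $F_j$ be its distinct irreducible factors, with degrees $(d_j,h_j)$. Then $\sum d_j\le d_0$ and $\sum h_j\le h_0$. Partition $L$ into sets $L_j$ so that $F_j$ contains $L_j$. Write $n_j=|L_j|$ and $i_j=i_{L_j}$. When $h_j\ge1$, let $\rho_j$, $e_j$, and $s_j$ be the quantities attached to $F_j$ in Sections~\ref{aux} and~\ref{insep}.

Let $L'$ be the union of the $L_j$ for which $h_j=0$ or $h_j<\rho_j\le q^{1/2}$. In the first case $n_j\le d_j$, and in the second $n_j\le3q^{1/2}d_j$ by Lemma~\ref{rho}. So $|L'|\le3q^{1/2}d_0$, as required.

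For each remaining $j$, put $\lambda_j=h_j+h_0d_j/d_0$. Then $\sum\lambda_j\le2h_0\le k/4$. The sets $\Sigma_\ell$ are empty unless specified in Case 3 below. Let $\sigma_j(P)$ be the number of lines $\ell\in L_j$ through $P=(x,y)$ with $x\in\Sigma_\ell$. We claim that
\begin{equation}\label{factor}
\sum_P\big(i_j(P)-\sigma_j(P)-\lambda_j\big)_+=O\Big(d_j^2+n_j\Big(\frac{d_0^2}{h_0q^{1/2}}+\frac{d_0}{q^{1/2}}+q^{1/4}\Big)\Big).
\end{equation}

\emph{Case 1: $\rho_j=\infty$ or $\rho_j\le h_j$.} By Lemmas~\ref{bezout}(a) and~\ref{rho}, the sum is at most $2n_j$ or $6d_j^2$, respectively.

In the other two cases we have $q^{1/2}<\rho_j\le d_j<q$.

\emph{Case 2: $(e_j+1)h_j>\lambda_j$.} Then $2d_jh_j/\rho_j>h_0d_j/d_0$, and so $h_j>h_0q^{1/2}/(2d_0)$. By Lemma~\ref{bezout}(a), the sum is at most $4n_jd_0^2/(h_0q^{1/2})$.

\emph{Case 3: $(e_j+1)h_j\le\lambda_j$.} Only points that are heavy for $L_j$ contribute. Let $M\subseteq L_j$ be the set of at most $4d_jh_j$ exceptional lines in Proposition~\ref{frob}. Lemma~\ref{bezout}(a) gives $\sum_P(i_M(P)-h_j)_+\le8d_j^2$. It remains to bound, for each $\ell\in L_j\setminus M$, the number of heavy points on $\ell$ with $x\notin\Sigma_\ell$.

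Both $\rho_j$ and $q$ are powers of $s_j$, and $q^{1/2}<\rho_j<q$. So there are two possibilities.
\begin{itemize}
\item $s_j\le q^{1/4}$. We leave $\Sigma_\ell$ empty. The number in question is at most $e_j+q^{1/4}+1$.
\item $q=s_j^3$ and $\rho_j=s_j^2$. We let $\Sigma_\ell$ be the subline from Proposition~\ref{frob}. The number is at most $e_j$. Here $s_j^2\le d_0\le48n/k$, which gives (a).
\end{itemize}
Since $e_j\le d_0/q^{1/2}$, this proves \eqref{factor}.

Sum \eqref{factor} over $j$. As $q^{1/2}\le k\le n^{1/2}$, the total is
\[
O\Big(\frac{n^2}{k^2}+\frac{n^3}{q^{1/2}k^3}+\frac{n^2}{q^{1/2}k}+q^{1/4}n\Big)=O\Big(\frac{n^3}{q^{1/2}k^3}+q^{1/4}n\Big).
\]
A point with $i_L(P)\ge k$ that satisfies neither alternative in (b) contributes at least $k/2-k/8-k/4=k/8$ to this total. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inc}]
Apply Lemma~\ref{round} to $(L,k)$ and then to $(L',k/2)$, with the same $n$. This produces a set $L''$ of $O(qn/k^2)$ lines and at most two sublines for each line. Let $Z$ consist of the points with $i_L(P)\ge k$ that lie on at least $k/16$ lines $\ell$ with $x\in\Sigma_\ell$.

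Apart from a set of size \eqref{bound}, every other point with $i_L(P)\ge k$ has $i_{L''}(P)\ge k/4$. Since $|L''|/q\le k/8$, inequality \eqref{var} shows that there are $O(q|L''|/k^2)=O(q^2n/k^4)$ such points. This is within \eqref{bound}, because $n^2\ge q^{5/2}$.

Finally, each line has at most $2(s+1)$ points with $x\in\Sigma_\ell$, so $|Z|k/16\le2(s+1)n$.
\end{proof}

\section{From the equation to additive energies}\label{reduce}

The next reduction is that of \cite{P}, with H\"older's inequality added to allow unrelated sets.

\begin{lemma}\label{red}
Let $A,B,C,D\subseteq\F_q$ have size $N$. Then
\[
0\le Q-\frac{N^8}{q}\le6N^6+\max_{X\in\{A,B,C,D\}}\sum_{\xi\ne0}V_X(\xi)^2,
\]
and $(A-B)(C-D)$ omits at most $q^2N^{-8}(Q-N^8/q)$ elements of $\F_q$.
\end{lemma}

\begin{proof}
Let $r(t)$ be the number of representations $t=(a-b)(c-d)$. Then $Q-N^8/q=\sum_t(r(t)-N^4/q)^2$. This gives the lower bound and the last claim.

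At most $4N^6$ solutions of \eqref{eq} have both sides zero. Every other solution determines $\xi\ne0$ with
\begin{equation}\label{xi}
a-b=\xi(a'-b')\ne0,\qquad c'-d'=\xi(c-d)\ne0.
\end{equation}
The first equation says that $a-\xi a'=b-\xi b'$. By the Cauchy--Schwarz inequality it has at most $E_+(A,\xi A)^{1/2}E_+(B,\xi B)^{1/2}$ solutions, and the second equation is similar. By H\"older's inequality, the number of non-zero solutions is at most
\[
\max_X\sum_{\xi\ne0}\Big(\frac{N^4}{q}+V_X(\xi)\Big)^2\le\frac{N^8}{q}+2N^6+\max_X\sum_{\xi\ne0}V_X(\xi)^2 .
\]
Here we used $\sum_{\xi\ne0}V_X(\xi)\le qN^2$, which follows from \eqref{var}.
\end{proof}

\section{The second moment of the additive energies}

In this section $|A|=N\geq q^{5/8}$ and $V=V_A$. We first estimate $V$ on sublines. The passage from a line of frequencies to a plane follows Zhi \cite{Z}.

\begin{lemma}\label{onsub}
Let $q=s^3$ and $N\le s^{9/4}$, and suppose that no plane contains more than $2s^{7/4}$ elements of $A$. Then every subline $\Sigma$ over $\F_s$ satisfies
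\[
\sum_{\xi\in\Sigma\setminus\{0\}}V(\xi)=O(s^{11/4}N^2).
\]
\end{lemma}

\begin{proof}
Fix a non-trivial additive character $\psi$ and put $\widehat A(t)=\sum_{a\in A}\psi(ta)$. Then
\[
V(\xi)=\frac1q\sum_{t\ne0}|\widehat A(t)|^2|\widehat A(\xi t)|^2,\qquad\sum_t|\widehat A(t)|^2=qN.
\]
Non-zero dilates of sublines are sublines. So it suffices to show that $\sum_{\xi\in\Sigma}|\widehat A(\xi)|^2=O(s^{11/4}N)$ for every $\Sigma$ of the form \eqref{subline}.

Suppose that $\theta\in\F_s$, so that $\Sigma\subseteq\alpha+\gamma\F_s$. The set $\Pi$ of $x$ with $\psi(\gamma\tau x)=1$ for all $\tau\in\F_s$ is a two-dimensional subspace. By orthogonality,
\[
\sum_{\tau\in\F_s}|\widehat A(\alpha+\gamma\tau)|^2\le s\,|\{(a,a')\in A^2:a-a'\in\Pi\}|\le2s^{11/4}N .
\]

Suppose instead that $\theta\notin\F_s$, so that $\theta$ has degree $3$ over $\F_s$. The element $\alpha$ contributes at most $N^2\le s^{9/4}N$. An additive quadruple in $\Sigma'=\Sigma\setminus\{\alpha\}$ corresponds to an equation
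\[
\frac1{\theta+\tau_1}+\frac1{\theta+\tau_2}=\frac1{\theta+\tau_3}+\frac1{\theta+\tau_4}.
\]
After clearing denominators, the cubic terms cancel. So the equation holds with $\theta$ replaced by an indeterminate. Comparing poles shows that the $\tau_j$ split into two equal pairs.

Put $T=\sum_{\xi\in\Sigma'}|\widehat A(\xi)|^2$ and $g(x)=\sum_{\xi\in\Sigma'}\widehat A(-\xi)\psi(\xi x)$. By the last paragraph, $\sum_x|g(x)|^4\le3qT^2$. H\"older's inequality now gives
\[
T=\sum_{a\in A}g(a)\le N^{3/4}(3q)^{1/4}T^{1/2}.
\]
Hence $T\le(3q)^{1/2}N^{3/2}=O(s^{21/8}N)$, which is enough.
\end{proof}

\begin{proposition}\label{moment}
We have $\sum_{\xi\ne0}V(\xi)^2=O(N^8/q)$. If $q$ is not a cube, or if no plane contains more than $2q^{7/12}$ elements of $A$, then the sum is $O(q^{1/4}N^6)$.
\end{proposition}

\begin{proof}
Put $k_0=100N^2/q^{3/4}$. For each $k=2^jk_0\le N$ with $j\ge0$, apply Theorem~\ref{inc} to $L_A$. Let $Z_k$ consist of the points of the resulting set $Z$ with $i(P)<2k$, and let $Y$ be the complement of $\bigcup_kZ_k$ in $\F_q^2$. Write $V=V_1+V_2$, where $V_1(\xi)$ is the sum of $f(\xi,y)^2$ over $(\xi,y)\in Y$.

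Lemma~\ref{cube} and \eqref{bound} give
\[
\sum_{P\in Y}|f(P)|^3\le k_0qN^2+O\Big(\sum_k\Big(\frac{N^6}{q^{1/2}k}+q^{1/4}N^2k^2\Big)\Big)=O(q^{1/4}N^4),
\]
since both series are geometric. By Lemma~\ref{cube} again, $\sum_{\xi\ne0}V_1(\xi)^2=O(q^{1/4}N^6)$. This is $O(N^8/q)$ because $N\ge q^{5/8}$.

It remains to treat $V_2$. It vanishes unless $q=s^3$ and $k_0\le N$, in which case $N\le s^{9/4}$. Only values $k=O(N^2/s^2)$ occur, and $|Z_k|=O(sN^2/k)$. So Lemma~\ref{cube} gives
\[
\sum_{\xi\ne0}V_2(\xi)^2=O\Big(N^2\sum_ksN^2k^2\Big)=O(N^8/q).
\]
This proves the first claim.

For the second claim, use $V_2\le V$ and the fact that each $(\xi,y)\in Z_k$ lies on at least $k/16$ lines $\ell$ with $\xi\in\Sigma_\ell$. The sets $\Sigma_\ell$ may depend on $k$. We obtain
\[
\sum_{\xi\ne0}V_2(\xi)^2\le\sum_k4k^2\sum_{\substack{(\xi,y)\in Z_k\\ \xi\ne0}}V(\xi)\le\sum_k64k\sum_{\ell\in L_A}\ \sum_{\xi\in\Sigma_\ell\setminus\{0\}}V(\xi).
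\]
By Lemma~\ref{onsub}, this is $O(N^2s^{-2}\cdot N^2\cdot s^{11/4}N^2)=O(q^{1/4}N^6)$.
\end{proof}

\section{Conclusion of the proofs}\label{concl}

\begin{proof}[Proof of Theorem~\ref{general}]
Parts (i) and (ii) follow from Lemma~\ref{red}, Proposition~\ref{moment}, and the Cauchy--Schwarz bound $|(A-B)(C-D)|\ge N^8/Q$.

For (iii), take $A=B=C=D$. If (ii) applies, then $O(q/C_0^2)$ elements are omitted, and this is less than $q/2$ when $C_0$ is large. Otherwise $q=s^3$, and a translate of $A$ meets some two-dimensional $\F_s$-subspace $\Pi$ in a set $A'$ of size greater than $2q^{7/12}$. Murphy and Petridis \cite[Theorem~E]{MP} proved that every $A'\subseteq\Pi$ with $|A'|\ge\sqrt2\,q^{7/12}$ satisfies $(A'-A')(A'-A')=\Pi\Pi$, and that $|\Pi\Pi|>q/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime}]
By \cite[Theorem~1]{L}, any $m$ points and $n$ lines in $\F_p^2$ have at most $3(mn)^{2/3}+m+n+mn/p$ incidences. It follows that for every $X\subseteq\F_p$,
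\begin{equation}\label{ST}
|\{P:i_{L_X}(P)\ge k\}|=O(|X|^4/k^3)\qquad\text{when }2+2|X|^2/p\le k\le|X|.
\end{equation}

Suppose that $N^2\ge p$, and put $k_0=4N^2/p$. There are $O(\log(2p/N))$ dyadic ranges between $k_0$ and $N$. By Lemma~\ref{cube} and \eqref{ST}, each of the four sets has $\sum_P|f(P)|^3=O(N^4\log(2p/N))$. Lemmas~\ref{cube} and~\ref{red} now give the formula for $Q$.

Suppose that $N^2<p$. Let $X=A\cup B\cup C\cup D$ and $i=i_{L_X}$. Then \eqref{ST} holds for all $k\ge2$, because at most $|X|^4$ points lie on two lines. Each equation in \eqref{xi} has at most $\sum_yi(-\xi,y)(i(-\xi,y)-1)$ solutions. Since $\sum_yi(-\xi,y)=|X|^2$, the Cauchy--Schwarz inequality gives
\[
\frac{N^8}{p}\le Q\le4N^6+|X|^2\sum_{P:\,i(P)\ge2}i(P)^3=O(N^6\log(2N)).
\]
In both ranges, Lemma~\ref{red} gives the bound on omitted elements.

Finally, let all four sets equal $\{1,\dots,N\}$. For $\xi\ne0$, let $E^*(\xi)$ be the number of solutions to $a-b=\xi(a'-b')\ne0$. Its mean is $\mu=(N^2-N)^2/(p-1)\le N^4/p$. With $r$ as in Lemma~\ref{red}, we have $r(0)+(p-1)\mu=N^4$, and so
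\[
Q=r(0)^2+(p-1)\mu^2+\sum_{\xi\ne0}(E^*(\xi)-\mu)^2\ge\frac{N^8}{p}+\sum_{\xi\ne0}(E^*(\xi)-\mu)^2 .
\]
Put $K=\min\{N,p/N\}/64$. As $K^2<p$, the fractions $u/v$ with coprime $1\le u\le v\le K$ are distinct in $\F_p$. Taking $a-b=uj$ and $a'-b'=vj$ with $1\le j\le N/(2v)$ shows that $E^*(u/v)\ge N^3/(16v)\ge4\mu$. Therefore, for $K\ge2$,
\[
Q-\frac{N^8}{p}=\Omega\Big(N^6\sum_{v\le K}\frac{\varphi(v)}{v^2}\Big)=\Omega(N^6\log K).\qedhere
\]
\end{proof}

Three examples justify the remaining claims in the introduction.
\begin{enumerate}
\item[(a)] Let $q=s^2$, and let $A=B=C=D$ be a union of additive cosets of $\F_s$. Each element of $\F_s$ has $N$ representations as a difference, so $Q\ge(s-1)^3N^4$. Hence $Q/(N^8/q)=\Omega(q^{5/2}/N^4)$, and Theorem~\ref{general}(i) fails when $N=o(q^{5/8})$.
\item[(b)] Let $q=s^3$ and $A=\F_s+\theta\F_s$ with $\theta\notin\F_s$, as in \cite{MP}. Then $(A-A)(A-A)$ corresponds to the polynomials of degree at most $2$ that split over $\F_s$, so it has $(\frac12+o(1))q$ elements. Thus (ii) needs its hypothesis, and the constant $\frac12$ in (iii) is best possible.
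\item[(c)] Ford \cite{F} proved that there are $O(N^2(\log N)^{-\delta})$ distinct products of two positive integers up to $N$, where $\delta=0.08607\ldots$. So an interval $A\subseteq\F_p$ of length about $p^{1/2}(\log p)^{0.043}$ has $|(A-A)(A-A)|=o(p)$.
\end{enumerate}

\end{document}
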